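# Optimal Differentially Private Sampling from Gaussian and Product Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many i.i.d. samples an $(\epsilon,\delta)$-differentially private (DP) algorithm needs in order to release one point whose law is within total variation distance $\alpha$ of an unknown $d$-dimensional Gaussian. For $\delta\le\epsilon^2/d$ and $\delta\le\alpha\le 1/2$, the answer is $\Theta((d+\log(1/\delta))/\epsilon)$ for unknown covariance and $\Theta((\sqrt d+\log(1/\delta))/\epsilon)$ for known covariance. No logarithmic factors are hidden. In earlier samplers the dimension term was multiplied by $\log(1/\delta)$ and $\sqrt{\log(1/\delta)}$, respectively. We also show that these rates cannot hold for all $\alpha>0$, and we obtain a pure-DP sampler for bounded Gaussians with $\tilde O(d/\epsilon)$ samples. For product distributions on the hypercube, we give a pure-DP sampler with $\lceil 2d/(\alpha\epsilon)\rceil$ samples, which is optimal up to a constant factor.

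## 1 Introduction

Differential privacy [DMNS06] limits how much the output of an algorithm can depend on one record. In *DP sampling*, introduced by Raskhodnikova, Sivakumar, Smith and Swanberg [RSSS21], the records are drawn from an unknown distribution and the output should look like one draw from it.

Ghazi, Hu, Kumar and Manurangsi [GHKM23] studied this problem for Gaussians. They used $\tilde O(\sqrt d/\epsilon)$ samples for known covariance, $\tilde O(d/\epsilon)$ for bounded covariance, and $\tilde O(d^2/\epsilon)$ in general ($\tilde O(d^{3/2}/\epsilon)$ in the proceedings version). Iverson, Kamath and Mouzakis [IKM25] improved the general bound to
$$O\left(\frac{\log(1/\delta)}{\epsilon}\left(d+\log\frac{\log(1/\delta)}{\alpha\epsilon}\right)\right).$$
Cheu and Nayak [CN24] and Zare Moayedi, Yassaee and Ebrahimi [ZYE26] considered samplers with many outputs. For one output and fixed $\alpha$, the latter work shows that the sample complexity is $\min\{d/(\epsilon+\delta),1/\delta\}$ up to logarithmic factors, including factors of $\log(1/\delta)$.

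This paper finds the sample complexity up to absolute constants. The costs of the dimension and of $\delta$ turn out to add.

**Motivation.** The parameter $\delta$ is meant to be negligible, so $\log(1/\delta)$ can be large. Our saving over [IKM25] is logarithmic when $\delta=1/\mathrm{poly}(d)$, and it is from $d^2/\epsilon$ to $d/\epsilon$ when $\delta=e^{-d}$. Reaching such small $\delta$ also leads to pure-DP samplers.

### 1.1 Formulation

Two datasets of size $n$ are *neighbors* if they differ in at most one entry. Write $P\approx_{\epsilon,\delta}Q$ if $P(S)\le e^\epsilon Q(S)+\delta$ and $Q(S)\le e^\epsilon P(S)+\delta$ for all events $S$. An algorithm $\mathcal A$ is *$(\epsilon,\delta)$-DP* if $\mathcal A(\mathbf X)\approx_{\epsilon,\delta}\mathcal A(\mathbf X')$ for all neighbors. It is *$\epsilon$-DP* if this holds with $\delta=0$.

It is an *$\alpha$-accurate sampler* for a class if, for every $P$ in the class and $\mathbf X\sim P^n$, the law of $\mathcal A(\mathbf X)$ is within total variation distance $\alpha$ of $P$. We take $\epsilon\in(0,1]$ and $\alpha,\delta\in(0,1/2]$, and set
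$$L:=\log(1+\epsilon/\delta).$$

### 1.2 Our Results for Gaussian Distributions in $\mathbb R^d$

Following [GHKM23], we consider $\mathsf N(\mu,\Sigma)$ with arbitrary unknown $\mu$ in three settings:

- *Known covariance:* $\Sigma\succ0$ is given.
- *Unknown bounded covariance:* $I\preceq\Sigma\preceq\kappa I$ for a given $\kappa\ge2$.
- *Unknown unbounded covariance:* $\Sigma\succeq0$ is arbitrary.

| | Known covariance | Bounded or unbounded covariance |
|---|---|---|
| Earlier upper bound | $\tilde O(\sqrt d/\epsilon)$, with a factor $\sqrt{\log(1/\delta)}$ [GHKM23] | $\tilde O(d/\epsilon)$, with a factor $\log(1/\delta)$ [IKM25] |
| Earlier lower bound | $\Omega(\sqrt d/\epsilon)$ [GHKM23] | $\tilde\Omega(d/\epsilon)$ [GHKM23, ZYE26] |
| This paper | $\Theta\big((\sqrt d+\log(1/\delta))/\epsilon\big)$ | $\Theta\big((d+\log(1/\delta))/\epsilon\big)$ |

*Table 1: Sample complexity for small constant $\alpha$ and sufficiently small $\delta$.*

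The earlier samplers run in polynomial time. We make no such claim for our Gaussian samplers, and our constants are large.

**Known Covariance.** Here the Gaussian mechanism is not optimal.

**Theorem 1.1.** *Gaussians with known covariance have an $\alpha$-accurate $(\epsilon,\delta)$-DP sampler that uses $O\big((\sqrt d+L+\log(1/\alpha))/\epsilon\big)$ samples.*

**Unknown Covariance.** Our main result needs no assumption on $\mu$ or $\Sigma$.

**Theorem 1.2.** *The class of all Gaussians on $\mathbb R^d$ has an $\alpha$-accurate $(\epsilon,\delta)$-DP sampler that uses $O\big((d+L+\log(1/\alpha))/\epsilon\big)$ samples.*

**Optimality.** Let $D=\sqrt d$ for known covariance and $D=d$ in the other two settings.

**Theorem 1.3.** *In each setting, and for all $d,\epsilon,\delta$, every $\frac12$-accurate $(\epsilon,\delta)$-DP sampler uses $\Omega\big(\min\{1/\delta,(D+L)/\epsilon\}\big)$ samples.*

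Releasing a random one of $\lceil1/\delta\rceil$ samples is exact and $(0,\delta)$-DP, so we get a characterization.

**Corollary 1.4.** *For $e^{-(D+L)}\le\alpha\le1/2$, the optimal sample complexity is $\Theta\big(\min\{1/\delta,(D+L)/\epsilon\}\big)$. For $\delta\le\epsilon^2/d$ and $\delta e^{-D}\le\alpha\le1/2$, it is $\Theta\big((D+\log(1/\delta))/\epsilon\big)$.*

One might hope that these formulas hold for every $\alpha>0$. They do not.

**Theorem 1.5.** *For $\epsilon\le0.1$, every $\alpha$-accurate $(\epsilon,\delta)$-DP sampler for $\{\mathsf N(\mu,1):\mu\in\mathbb R\}$ uses $\Omega\big(\min\{\log^*(1/\alpha),\delta^{-1/2}\}\big)$ samples.*

**Pure DP.** For identity covariance and $\|\mu\|\le R$, the $\epsilon$-DP sampler of [CN24] uses $\tilde O((d^{3/2}+dR)/(\alpha\epsilon))$ samples. Theorem 1.2 improves on this even when the covariance is unknown.

**Corollary 1.6.** *Gaussians with $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$ have an $\alpha$-accurate $\epsilon$-DP sampler that uses $O\big(\frac d\epsilon\log\frac{d(R+\kappa)}{\alpha}\big)$ samples. For large $d$, $\Omega(d/\epsilon)$ samples are necessary.*

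### 1.3 Our Results for Product Distributions on $\{0,1\}^d$

The pure-DP sampler of [GHKM23] uses $O\big(\frac{d\log(d/\alpha)}{\alpha\epsilon}+\frac{d\log^2(d/\alpha)}{\epsilon}\big)$ samples. We remove the logarithms with a simple and efficient algorithm.

**Theorem 1.7.** *Product distributions on $\{0,1\}^d$ have an $\alpha$-accurate $\epsilon$-DP sampler that uses $\lceil2d/(\alpha\epsilon)\rceil$ samples.*

For sufficiently small $\alpha$, this matches the $\Omega(d/(\alpha\epsilon))$ lower bound of [RSSS21, Theorem 1.7].

## 2 Technical Overview

### 2.1 Gaussian Distributions: Algorithms

By subsampling, it is enough to achieve privacy loss $O(1)$, however large the constant. We can therefore change output densities by constant factors freely. Both samplers also commute with the symmetries of their class, so the direction of the output is automatically correct. Only the law of its radius must be controlled.

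**Known Covariance.** We first draw an anchor point by the exponential mechanism [MT07], scoring a point by a trimmed mean of its squared distances to the data. Most of these squared distances lie in a window of width $O(\sqrt d)$, so the score has local sensitivity $O(\sqrt d/n)$. We then move from the anchor in a random direction until the distance to the empirical mean has the correct law.

**Unknown Covariance.** As in [GHKM23, IKM25], the output is a mean estimate plus data-dependent noise. The noise is exactly Gaussian if its direction is chosen equivariantly and its squared empirical Mahalanobis norm has a scaled Beta law. However, the influence of one record on this norm has a $\chi^2$ tail, which costs a factor $\log(1/\delta)$.

For privacy we use a robust norm, which one record changes by a factor $1+O(1/n)$. We then need to choose the radius so that its law in the robust norm is fixed up to constant factors, while its law in the empirical norm is Beta on average over the data. Lemma 4.5 achieves this by an approximate deconvolution followed by a fixed-point correction.

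The robust norm is a Stahel–Donoho outlyingness built from the M-scale of [RY84], and it shapes the noise as in the $K$-norm mechanism [HT10]. Our mean estimate uses weights in the style of FriendlyCore [TCKMS22]. Combining robust statistics with propose-test-release [DL09] gave additive dependence on $\log(1/\delta)$ for mean *estimation* in [BGSUZ21, LKO22]. Sampling requires in addition that we control the whole output law.

### 2.2 Gaussian Distributions: Lower Bounds

We apply fingerprinting [BUV14], in its score-function form [CWZ23, PH24], directly to one output. For unknown covariance we integrate by parts over random rotations of $\Sigma$. The term $L/\epsilon$ comes from the usual group privacy argument, as in [KV18]. Theorem 1.5 is a reduction from the interior point problem, modeled on the recursive step in [BNSV15].

### 2.3 Product Distributions: Algorithm

We add the same geometrically distributed pseudocount to all $2d$ counts and sample from the resulting frequencies. Raising the pseudocount by one compensates for a changed record in all coordinates at once.

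## 3 Preliminaries

The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $x_+=\max\{x,0\}$. To *clip* a number to an interval is to replace it by the nearest point of the interval.

### 3.1 Distributions and Tail Bounds

A random variable $W$ is *$\sigma$-subgaussian* if $\mathbb Ee^{\lambda(W-\mathbb EW)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$.

**Lemma 3.1.**

1. [LM00] *For $x\geq0$, $\Pr[|\chi^2_m-m|>2\sqrt{mx}+2x]\le2e^{-x}$.*
2. [DS01] *An $m\times d$ standard Gaussian matrix has largest singular value at most $\sqrt m+\sqrt d+t$ and, if $m\ge d$, smallest singular value at least $\sqrt m-\sqrt d-t$. Each bound fails with probability at most $e^{-t^2/2}$.*
3. (Bakry–Émery and Herbst; see [Led01].) *If $x$ has density $e^{-H}$ with $\nabla^2H\succeq aI$, and $f$ is $b$-Lipschitz, then $f(x)$ is $(b/\sqrt a)$-subgaussian.*

### 3.2 Differential Privacy

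Call two laws *$k$-close* if they satisfy $\approx_{C,Ce^{-ck}}$. Call an algorithm *$k$-private* if it is $(C,Ce^{-ck})$-DP. Two laws are $k$-close if, under each of them, the log-ratio of their densities is $O(1)$ except with probability $Ce^{-ck}$. A composition of a bounded number of $k$-private algorithms is $k$-private.

**Lemma 3.2** (Propose-test-release [DL09]). *Fix a set of good datasets. Suppose that $\mathcal M(\mathbf X)$ and $\mathcal M(\mathbf X')$ are defined and $k$-close whenever $\mathbf X,\mathbf X'$ are neighbors within Hamming distance $k$ of a common good dataset. Then some $k$-private algorithm agrees with $\mathcal M$ on all good datasets.*

*Proof.* Draw $j\in\{0,\dots,k-1\}$ with probability proportional to $e^{-|j-(k-1)/2|}$. Run $\mathcal M$ if the input is within distance $j$ of a good dataset, and output $0$ otherwise. The test is $(1,e^{1-k/2})$-DP, and good datasets always pass. If one of two neighbors can pass, then both are within distance $k$ of a common good dataset. Composition finishes the proof. ∎

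Our good sets are semialgebraic, so the test is measurable.

**Lemma 3.3** (Subsampling [BBG18]). *Running an $(\epsilon_0,\delta_0)$-DP algorithm on $n$ records drawn without replacement from $N$ records is $\big(\log(1+\frac nN(e^{\epsilon_0}-1)),\frac nN\delta_0\big)$-DP.*

## 4 Gaussian Distributions: Algorithms

**Reduction to a Single Parameter.** It suffices to prove two special cases.

**Theorem 4.1.** *For every large multiple $n$ of $16$, the class $\{\mathsf N(\mu,I)\}$ in dimension $d=n^2$ has an $n$-private, $Ce^{-cn}$-accurate sampler that uses $n$ samples.*

**Theorem 4.2.** *For every large $d$, the class of all Gaussians on $\mathbb R^d$ has a $d$-private, $Ce^{-cd}$-accurate sampler that uses $O(d)$ samples.*

*Proof of Theorems 1.1 and 1.2.* For known covariance, change coordinates so that $\Sigma=I$. Take a multiple $k$ of $16$ with $k=\Theta(D+L+\log(1/\alpha))$, where the implied constant is large. Pad each record with independent standard normal coordinates, to dimension $k^2$ for Theorem 1.1 and to dimension $k$ for Theorem 1.2. Run the sampler of Theorem 4.1 or 4.2 and drop the added coordinates.

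The result is $\alpha$-accurate and $(C,\delta/\epsilon)$-DP, and it uses $n=O(k)$ samples. Apply Lemma 3.3 with $N=\lceil e^Cn/\epsilon\rceil$. This gives $(\epsilon,\delta)$-DP and leaves the output law on i.i.d. data unchanged. ∎

### 4.1 Known Covariance

Let $d=n^2$. For $x\in\mathbb R^n$, let $\mathrm{tm}(x)$ be the average of the entries that remain after deleting the $n/4$ smallest and the $n/4$ largest. Suppose that $x,x'$ differ in one entry, and that each has at most $n/4$ entries outside an interval $J$. Then
$$\mathrm{tm}(x)\in J,\qquad|\mathrm{tm}(x)-\mathrm{tm}(x')|\le2|J|/n.\tag{1}$$
Indeed, clipping to $J$ changes neither trimmed mean, and sorting does not increase $\ell_1$ distance.

> **Algorithm 1: AnchoredSampler.** The input is $X_1,\dots,X_n$, and $C_0$ is a large constant.
>
> 1. Let $T_{\mathbf X}(z)=\mathrm{tm}(\|z-X_1\|^2,\dots,\|z-X_n\|^2)$. Draw $z$ from the law $Q_{\mathbf X}$ with density proportional to $e^{-T_{\mathbf X}}$. Draw a uniform unit vector $\theta$.
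> 2. For $i,j\in[n]$, clip $\langle X_i-z,X_j-z\rangle$ to within $C_0n^{3/2}$ of $d/2+d\cdot\mathbf 1[i=j]$. Let $a$ be the average of these $n^2$ numbers.
> 3. Clip each $\langle\theta,X_i-z\rangle$ to $[-\sqrt n,\sqrt n]$. Let $b$ be the average of these $n$ numbers.
> 4. Draw $\xi\sim(1-1/n)\chi_d^2$. Return $z+r\theta$, where $r=b+\sqrt{(\xi-a+b^2)_+}$.

*Proof of Theorem 4.1.* Call a dataset good if, for some $\mu$,

- the matrix with rows $X_i-\mu$ has operator norm at most $2n$, and
- $\big|\|X_i-\mu\|^2-d\big|\le10n$ for all but $n/16$ indices $i$.

We apply Lemma 3.2 to Algorithm 1 with $k=n/16$.

**Privacy Analysis.** Let $\mathbf X,\mathbf X'$ be neighbors within distance $n/16$ of a good dataset $\mathbf X^*$. Translate so that its witness is $\mu=0$. Let $\Pi$ be the projection onto the span of the $X_i^*$, and put
$$H(z)=10n+16\sqrt n\,\|\Pi z\|.$$
Since $\sum_i\langle z,X_i^*\rangle^2\le4n^2\|\Pi z\|^2$, at most $n/16$ indices have $|\langle z,X_i^*\rangle|>8\sqrt n\|\Pi z\|$. So in each dataset, all but $3n/16$ of the squared distances lie within $H(z)$ of $\|z\|^2+d$. By (1),
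$$|T_{\mathbf X}(z)-\|z\|^2-d|\le H(z),\qquad|T_{\mathbf X}(z)-T_{\mathbf X'}(z)|\le4H(z)/n.\tag{2}$$

Let $\Gamma=\mathsf N(0,I/2)$. We have $2H(z)\le532n+\|\Pi z\|^2/2$, so $\mathbb E_\Gamma e^{2H}\le e^{Cn}$ and $\mathbb E_\Gamma H\le Cn$. By (2) and Jensen's inequality, $dQ_{\mathbf X}/d\Gamma\le e^{H+\mathbb E_\Gamma H}$. Cauchy–Schwarz then gives $Q_{\mathbf X}(S)\le e^{Cn}\Gamma(S)^{1/2}$ for every event $S$. By Lemma 3.1(1), for a large constant $C_1$ the event
$$\mathcal E=\big\{\|\Pi z\|\le C_1\sqrt n\ \text{ and }\ \big|\|z\|^2-d/2\big|\le C_1n^{3/2}\big\}$$
has probability at least $1-e^{-n}$ under both $Q_{\mathbf X}$ and $Q_{\mathbf X'}$. On $\mathcal E$ the two scores differ by $O(1)$. The two normalizing constants therefore agree up to a constant factor, and $Q_{\mathbf X},Q_{\mathbf X'}$ are $n$-close.

Now fix any $z$ and $\theta$. Clipping ensures that $a=d/2+O(n^{3/2})$ and $|b|\le\sqrt n$. It also ensures that one record changes $a$ by $O(\sqrt n)$ and $b$ by at most $2/\sqrt n$. At a point $r>b$, the density of $r$ is
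$$2(r-b)\,f_\xi(r^2-2br+a),$$
where $f_\xi$ is the density of $\xi$. Except with probability $Ce^{-cn}$ we have $|\xi-d|\le n^{3/2}$, and then $r=\Theta(n)$. For such $r$, changing one record changes $r-b$ by a factor $1+o(1)$ and the argument of $f_\xi$ by $O(\sqrt n)$. For $x=d+O(n^{3/2})$,
$$(\log f_\xi)'(x)=\frac{d/2-1}{x}-\frac1{2(1-1/n)}=O(n^{-1/2}).$$
So the two laws of $r$ are $n$-close. By composition, the hypothesis of Lemma 3.2 holds.

**Accuracy Analysis.** By translation, assume that $X_i\sim\mathsf N(0,I)$. Each of the following holds except with probability $Ce^{-cn}$.

- The dataset is good with witness $0$. The first condition follows from Lemma 3.1(2). Each index violates the second with probability at most $0.02$ by Chebyshev's inequality, and Hoeffding's inequality bounds the number of violations.
- $|\langle X_i,X_j\rangle-d\cdot\mathbf 1[i=j]|\le n^{3/2}$ for all $i,j$, by Lemma 3.1(1) and polarization.
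- $z\in\mathcal E$ with $\mathbf X^*=\mathbf X$, so that $|\langle z,X_i\rangle|\le2C_1n^{3/2}$ for all $i$.

With $C_0=5C_1+1$, Step 2 then clips nothing, and $\|X_i-z\|^2\le2d$. By concentration on the sphere, Step 3 clips something with probability at most $2ne^{-n/4}$. Also $\xi>a$ except with probability $Ce^{-cn}$.

Consider the ideal algorithm that neither tests nor clips, and that returns $\bar X+\sqrt\xi\,\theta$ if $\xi-a+b^2<0$. Here $\bar X$ is the empirical mean. Its output $Y$ is within $Ce^{-cn}$ of the real output in total variation. In it, $a=\|\bar X-z\|^2$ and $b=\langle\theta,\bar X-z\rangle$, so $\|Y-\bar X\|^2=\xi$ always.

The ideal algorithm commutes with orthogonal maps, so $Y-\bar X$ is spherically symmetric. Hence $Y-\bar X\sim\mathsf N(0,(1-1/n)I)$. It also commutes with translations, so the conditional law of $Y-\bar X$ depends only on the residuals $X_i-\bar X$. These are independent of $\bar X\sim\mathsf N(0,I/n)$. Thus $Y\sim\mathsf N(0,I)$. ∎

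### 4.2 Unknown Unbounded Covariance

Let $n=Kd$, where $K$ is a large integer constant fixed in Section 4.2.2. The three lemmas of this section are proved in Appendix A.

#### 4.2.1 Noise via a Robust Norm

Set $\phi(x)=x^2/(1+x^2)$, $\gamma=10^{-5}$, $r_0=10^{-4}$ and $\eta=r_0^2/4$. For $A\in\mathbb R^{n\times d}$ with rows $A_i$, define
$$F_A(v)=\frac1n\sum_{i}\phi(\langle A_i,v\rangle),\qquad N_A(y)=\sup\{\langle v,y\rangle:F_A(v)\le\eta\},$$
$$M_A(y)=\big(y^T(A^TA/n)^{-1}y\big)^{1/2},\qquad w(A,y)=2\log\frac{M_A(y)}{N_A(y)}.$$
The values $N_A(y)$ and $M_A(y)$ do not change if one invertible linear map is applied to $y$ and to every row. Also, $w$ does not change when $y$ is rescaled.

The function $N_A$ is a norm when $\{F_A\le\eta\}$ is bounded. This holds almost surely for standard Gaussian $A$. Indeed, along every ray $F_A$ increases to at least $(n-d+1)/n>\eta$, and the sphere is compact.

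Call $A$ *regular* if the singular values of $A/\sqrt n$ lie in $[0.95,1.05]$ and every submatrix of $A/\sqrt n$ with at most $\gamma n$ rows has operator norm at most $0.08$.

**Lemma 4.3.** *A standard Gaussian matrix is regular except with probability $Ce^{-cn}$. Suppose that $A,A'$ differ in at most one row, and each differs from a common regular matrix in at most $d$ rows. Then for all $y\ne0$,*
$$\tfrac{r_0}4\|y\|\le N_A(y)\le\|y\|,\qquad|\log N_A(y)-\log N_{A'}(y)|\le C/n.$$

**Lemma 4.4.** *Give $\mathbb R^{n\times d}$ the Frobenius norm. There is a smooth $\tilde w:\mathbb R^{n\times d}\to\mathbb R$ with $\tilde w(A/\sqrt n)=w(A,e_1)$ for all regular $A$, such that $|\tilde w|$, $\|\nabla\tilde w\|$ and $\|\nabla^2\tilde w\|_{\mathrm{op}}$ are everywhere at most an absolute constant $C_2$. This constant does not depend on $K$.*

#### 4.2.2 Calibrating the Radius

**Lemma 4.5.** *Let $\tau=0.01$. There is an absolute constant $\sigma>0$ such that the following holds for all large $d$. Let $\pi=e^{-H}$ be a density on $\mathbb R$ with $H'(0)=0$ and $1/6\le H''\le2$. Let $W_0$ be a bounded random variable with mean zero. Suppose that, for every $|\lambda|\le2\sqrt d$, $W_0$ is $\sigma$-subgaussian under its law reweighted by $e^{\lambda W_0}$. Then there are probability densities $g$ and $q(\cdot\mid x)$, $x\in\mathbb R$, such that:*

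- *(a) $g$ is a mixture of normal densities with variance $\tau^2$ and means in $[-2\sqrt d,2\sqrt d]$;*
- *(b) $\frac12g(t-x)\le q(t\mid x)\le\frac32g(t-x)$ for all $t,x$;*
- *(c) the density $\mathbb E\,q(\cdot\mid W_0)$ is within $Ce^{-cd}$ of $\pi$ in total variation.*

We now choose $W_0$ and $\pi$. Let $U$ be an $n\times d$ matrix with i.i.d. $\mathsf N(0,1/n)$ entries, and put
$$w_0=\mathbb E\,\tilde w(U),\qquad W_0=\sqrt d\,(\tilde w(U)-w_0).$$
After reweighting by $e^{\lambda W_0}$, the negative log-density of $U$ has Hessian at least $(n-2C_2d)I\succeq\frac n2I$. By Lemma 3.1(3), $W_0$ is then $C_2\sqrt{2/K}$-subgaussian. Fix $K$ large enough that this is at most $\sigma$. From now on, constants may depend on $K$.

Let $\nu=n-d+1$ and $p=d/(\nu-2)\le0.01$. Let $\pi_0$ be the density of $\sqrt d\log(\beta/p)$, where $\beta\sim\mathsf{Beta}(d/2,(\nu-d)/2)$. Thus $\pi_0(t)\propto x^{d/2}(1-x)^{(\nu-d-2)/2}$ for $x=pe^{t/\sqrt d}<1$. This density is log-concave with mode $0$, and
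$$(-\log\pi_0)''(t)=\frac{(1-p)e^{t/\sqrt d}}{2(1-pe^{t/\sqrt d})^2}\in[1/6,2]\qquad\text{for }|t|\le\sqrt d.$$
Define $\pi$ by continuing $-\log\pi_0$ beyond $\pm\sqrt d$ with its second-order Taylor polynomials and renormalizing. By convexity, both densities have mass at most $Ce^{-cd}$ outside $[-\sqrt d,\sqrt d]$. Hence $d_{\mathrm{tv}}(\pi,\pi_0)\le Ce^{-cd}$.

Let $g$ and $q$ be given by Lemma 4.5. They depend only on $d$.

#### 4.2.3 The Sampler

> **Algorithm 2: CalibratedSampler.** The input has $5n$ records.
>
> 1. Call the first $n$ records $X_1,\dots,X_n$. Pair up the others, and divide the difference of each pair by $\sqrt2$. Use these $2n$ vectors as the rows of $A,B\in\mathbb R^{n\times d}$.
> 2. Let $k_{ij}$ be $2-N_A(X_i-X_j)/(4\sqrt d)$ clipped to $[0,1]$. Set $h_i=\big(\frac2n\sum_jk_{ij}-1\big)_+$ and $\hat\mu=\sum_ih_iX_i/\sum_ih_i$.
> 3. Draw $u$ uniformly from $\{y:N_A(y)\le1\}$.
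> 4. Set $W=\sqrt d\,(w(B,u)-w_0)$ and draw $t\sim q(\cdot\mid W)$.
> 5. Set $Z=\big(np\,e^{t/\sqrt d}\big)^{1/2}\,u/M_B(u)$. Return $\hat\mu+\sqrt{1-1/n}\,Z$.

*Proof of Theorem 4.2.* Algorithm 2 commutes with invertible affine maps. Call a dataset good if, after some such map, $A$ and $B$ are regular and $\|X_i\|\le2\sqrt d$ for all $i\le n$. We apply Lemma 3.2 with $k=d$.

**Privacy Analysis.** Take two neighbors within distance $d$ of a good dataset, and work in the coordinates that witness goodness. Primes refer to the second neighbor. Lemma 4.3 applies to $A,A'$ and to $B,B'$.

*The mean.* If $X_i$ and $X_j$ both agree with the good dataset, then $k_{ij}=1$. Hence $\sum_ih_i\ge n/4$. If $h_i>0$, then $k_{ij}>0$ for more than $n/2$ indices $j$. One such $X_j$ agrees with the good dataset, so $\|X_i\|\le C\sqrt d$.

Changing a row of $A$ changes every $k_{ij}$, and so every $h_i$, by $O(1/n)$. Changing $X_j$ changes $h_i$ by at most $2/n$ for $i\ne j$. In both cases $\sum_ih_i$ changes by $O(1)$ and $\sum_ih_iX_i$ changes by $O(\sqrt d)$. Therefore
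$$\|\hat\mu-\hat\mu'\|\le C\sqrt d/n\le C/\sqrt d.\tag{3}$$

*The noise.* Define $V_B(z)=\sqrt d\,\big(w_0+\log\frac{N_B(z)^2}{np}\big)$. Steps 4 and 5 give $V_B(Z)=t-W$. Let $\mathrm{vol}_A$ be the volume of $\{N_A\le1\}$. The direction $\theta=u/\|u\|$ has density $N_A(\theta)^{-d}/(d\cdot\mathrm{vol}_A)$ with respect to surface measure, and $\frac{d}{dr}V_B(r\theta)=2\sqrt d/r$. By polar coordinates and Lemma 4.5(b), the density of $Z$ lies between $1/2$ and $3/2$ times
$$\frac{2\,g(V_B(z))}{\sqrt d\cdot\mathrm{vol}_A\cdot N_A(z)^d}.\tag{4}$$

By Lemma 4.5(a) and (b), $|V_B(Z)|\le3\sqrt d$ except with probability $Ce^{-cd}$. Fix $z$ with $|V_B(z)|\le3\sqrt d$. Since $np=\Theta(d)$ and $|w_0|\le C_2$, we have $\|z\|=\Theta(\sqrt d)$. By (3), the neighbor produces the same output from a noise vector $z'$ with $\|z-z'\|\le C/\sqrt d$. Lemma 4.3 now gives
$$\Big|\log\frac{N_A(z)}{N_{A'}(z')}\Big|\le\frac Cd,\qquad\Big|\log\frac{\mathrm{vol}_A}{\mathrm{vol}_{A'}}\Big|\le C,\qquad|V_B(z)-V_{B'}(z')|\le\frac C{\sqrt d}.$$
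Finally, Lemma 4.5(a) implies $|(\log g)'(v)|\le(|v|+2\sqrt d)/\tau^2$. So every factor in (4) changes by at most a constant factor. By symmetry between the neighbors, the two output laws are $d$-close.

**Accuracy Analysis.** Suppose first that $\Sigma\succ0$. By equivariance, assume that the records are drawn from $\mathsf N(0,I)$. By Lemmas 3.1(1) and 4.3, the dataset is good in these coordinates except with probability $Ce^{-cd}$. In that case the test passes and $\hat\mu=\bar X$. Since $\bar X\sim\mathsf N(0,I/n)$ is independent of $Z$, it suffices to show that $Z$ is within $Ce^{-cd}$ of $\mathsf N(0,I)$.

The direction of $u$ is uniform and independent of $B$. Condition on it and rotate it to $e_1$. Let $\zeta$ be the component of the first column of $B$ orthogonal to the other columns. Then $M_B(e_1)^2=n/\|\zeta\|^2$. Moreover, $\|\zeta\|^2\sim\chi^2_\nu$ is independent of the pair consisting of $\zeta/\|\zeta\|$ and the other columns.

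Replacing the first column by $\zeta/\|\zeta\|$ applies to every row one linear map that rescales $e_1$. This leaves $w(B,e_1)$ unchanged. Hence $W$, and therefore $t$, is independent of $\|\zeta\|$.

By Lemmas 4.3 and 4.4, the law of $W$ is within $Ce^{-cd}$ of the law of $W_0$. By Lemma 4.5(c), the law of $t$ is within $Ce^{-cd}$ of $\pi_0$. So $\|Z\|^2=pe^{t/\sqrt d}\|\zeta\|^2$ is within $Ce^{-cd}$ of a product of independent $\mathsf{Beta}(d/2,(\nu-d)/2)$ and $\chi^2_\nu$ variables. This product has law $\chi^2_d$. The bound holds conditionally on every direction, which proves the claim about $Z$.

To allow singular $\Sigma$, we first find the support using $4d$ further records. Call such a batch good if every $d+1$ of its points have the same affine span. A Gaussian batch is almost surely good, and its span is the support. Two good batches within distance $d$ of one input share at least $d+1$ points, so they have the same span. Lemma 3.2 therefore releases this span $d$-privately. Add independent standard Gaussian noise orthogonal to the span to each remaining record, run the sampler above, and project its output onto the span. ∎

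## 5 Discussion and Open Questions

Corollary 1.4 settles the sample complexity of DP Gaussian sampling up to constants, except for very small $\alpha$. In that remaining range the dependence on $\alpha$ lies between $\log^*(1/\alpha)$ and $\log(1/\alpha)$, and we do not know the right rate. It is also open whether Theorems 1.1 and 1.2 can be achieved in polynomial time, and whether the logarithmic factors can be removed from the multi-sampling bounds of [ZYE26].

## Appendix A: Proofs for Section 4

### A.1 The Robust Norm

Call $A$ *nearly regular* if it meets the definition of regularity with singular values in $(0.94,1.06)$ and submatrix norms below $0.09$.

**Lemma A.1.** *Let $A$ be nearly regular, and let $F$ be obtained from $F_A$ by omitting at most $\gamma n/2$ summands. For $\|v\|\le r_0$ we have $I\preceq\nabla^2F(v)\preceq3I$. Consequently $\frac12\|v\|^2\le F(v)\le\frac32\|v\|^2$ and $\langle v,\nabla F(v)\rangle\ge\|v\|^2$.*

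*Proof.* The function $\phi''(x)=2(1-3x^2)/(1+x^2)^3$ takes values in $[-1/2,2]$, and it exceeds $1.8$ for $|x|\le0.1$. At most $100(1.06r_0)^2n\le\gamma n/2$ rows have $|\langle A_i,v\rangle|>0.1$. These rows and the omitted rows number at most $\gamma n$ in total. So the eigenvalues of the Hessian are at least $1.8(0.94^2-0.09^2)-0.09^2/2>1$ and at most $2\cdot1.06^2<3$. The rest follows from $F(0)=0$ and $\nabla F(0)=0$. ∎

*Proof of Lemma 4.3.* Take $K\ge4/\eta$, so that $\sqrt{d/n}\le0.02$. Apply Lemma 3.1(2) with $t=0.03\sqrt n$ to the whole matrix and to each set of at most $\gamma n$ rows. Each bound fails with probability at most $e^{-0.00045n}$, and there are at most $(e/\gamma)^{\gamma n}\le e^{0.0002n}$ such sets. This proves the first claim.

For the second, at most $2d\le\eta n/2$ rows of $A$ or $A'$ differ from the regular matrix. Their contribution to $F_A$ lies in $[0,\eta/2]$ and is nondecreasing along rays. Lemma A.1 covers the other rows.

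Fix a unit vector $v$. The nondecreasing function $s\mapsto F_A(sv)$ is at most $7\eta/8$ at $s=r_0/4$ and at least $2\eta$ at $s=r_0$. Between these points its slope is at least $r_0/4$. It therefore crosses $\eta$ at a unique point of $[r_0/4,r_0]$, which gives the bounds on $N_A$.

Since $|F_A-F_{A'}|\le1/n$, the crossing points for $A$ and $A'$ differ by at most $4/(r_0n)$. So each of $\{F_A\le\eta\}$ and $\{F_{A'}\le\eta\}$ lies in the other dilated by $1+16/(r_0^2n)$. ∎

*Proof of Lemma 4.4.* Write $U=A/\sqrt n$. We first bound $w(A,e_1)$ and its first two derivatives in $U$ on the open set where $A$ is nearly regular. Here "bounded" means bounded independently of $n$ and $d$.

We have $F_A(v)=F(U,v):=\Phi(Uv)$, where $\Phi(x)=\frac1n\sum_i\phi(\sqrt nx_i)$. Since $\|\nabla^2\Phi\|_{\mathrm{op}}\le2$ and $\|\nabla\Phi(x)\|\le2\|x\|$, the first two derivatives of $F$ in $(U,v)$ are bounded for $\|v\|\le r_0$.

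Write $v=(s,\bar v)\in\mathbb R\times\mathbb R^{d-1}$. By Lemma A.1 and monotonicity along rays, $\{F_A\le\eta\}$ is a convex body inside the open ball of radius $r_0$, and it contains the ball of radius $r_0/4$. The maximum of $s$ over this body is $N_A(e_1)$. The maximizer is characterized by
$$F=\eta,\qquad\nabla_{\bar v}F=0,\qquad\partial_sF>0.$$
At the maximizer, convexity gives $s\,\partial_sF=\langle v,\nabla_vF\rangle\ge\eta$, so $\partial_sF\ge\eta/r_0$.

Because $\nabla^2_{\bar v}F\succeq I$, the equation $\nabla_{\bar v}F=0$ has a smooth local solution $\bar v(U,s)$. Put $\Psi(U,s)=F(U,s,\bar v(U,s))$. Its first derivatives are those of $F$. Its Hessian is the Schur complement of the block $\nabla^2_{\bar v}F$ in $\nabla^2F$, and so is bounded. The function $s(U)=N_A(e_1)$ solves $\Psi(U,s)=\eta$. It is therefore smooth, and its derivatives in a direction $\dot U$ are
$$\dot s=-\frac{\langle\nabla_U\Psi,\dot U\rangle}{\partial_s\Psi},\qquad\ddot s=-\frac{\nabla^2\Psi[(\dot U,\dot s),(\dot U,\dot s)]}{\partial_s\Psi}.$$
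Both are bounded for $\|\dot U\|_F=1$, and $s\in[r_0/4,r_0]$. The function $M_A(e_1)^2=e_1^T(U^TU)^{-1}e_1$ lies in $[0.8,1.2]$. Its first two derivatives are bounded because $U$ and $(U^TU)^{-1}$ have bounded operator norm. This proves the bounds for $w$.

It remains to cut $w$ off. By [LL86], for every bounded $1$-Lipschitz function on a Euclidean space and every $a>0$, there is a $1$-Lipschitz function within uniform distance $a$ of it whose gradient is $(C/a)$-Lipschitz. The constant is dimension-free. After mollifying, we may take the approximation to be smooth.

Apply this with $a=0.001$ to $\min\{1,\mathrm{dist}(U,\mathcal R)\}$, where $\mathcal R=\{A/\sqrt n:A\text{ regular}\}$. Compose the result with a fixed smooth function that equals $1$ below $0.002$ and $0$ above $0.004$. This gives a cutoff with bounded value, gradient and Hessian. It equals $1$ on $\mathcal R$ and is supported within distance $0.005$ of $\mathcal R$, where $A$ is nearly regular. Let $\tilde w$ be its product with $w$, extended by zero. ∎

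### A.2 Proof of Lemma 4.5

Let $\psi$ be the density of $\mathsf N(0,\tau^2)$, and assume $\sigma\le\tau^2$. Put $J=[-\sqrt d/2,\sqrt d/2]$. The assumptions on $H$ give $\pi(J^c)\le Ce^{-cd}$ and $\int t^2\pi\le6\int tH'\pi=6$.

**Step 1: Deconvolution up to one percent.** Let $\Lambda(\lambda)=\log\mathbb Ee^{\lambda W_0}$. For $|s|\le\sqrt d$, put $\lambda_s=H'(s)$ and $a_s=\Lambda'(\lambda_s)$. Then $|\lambda_s|\le2\sqrt d$. Since $\Lambda'(0)=0$ and $\Lambda''\le\sigma^2$ on this range, $|a_s|\le2\sigma^2\sqrt d$. Define
$$g_1(v)=\int_{-\sqrt d}^{\sqrt d}\pi(s)\,e^{-\lambda_s(v-s)-\Lambda(\lambda_s)}\,\psi(v-s+a_s)\,ds,\qquad g=\frac{g_1}{\int g_1}.$$
As a function of $v$, the integrand is a positive multiple of the normal density with variance $\tau^2$ and mean $s-a_s-\tau^2\lambda_s$. This proves (a).

Let $\Delta_s$ have the law of $W_0-a_s$ after reweighting by $e^{\lambda_sW_0}$. It has mean zero and is $\sigma$-subgaussian, and
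$$m_1(t):=\mathbb E\,g_1(t-W_0)=\int_{-\sqrt d}^{\sqrt d}\pi(s)e^{-\lambda_s(t-s)}\,\mathbb E\,\psi(t-s-\Delta_s)\,ds.$$
Taylor's theorem gives
$$\pi(t)\le\pi(s)e^{-\lambda_s(t-s)}\le\pi(t)e^{(t-s)^2}.$$
Jensen's inequality and the subgaussian bound give
$$\psi(x)e^{-\tau^2/2}\le\mathbb E\,\psi(x-\Delta_s)\le\psi(x)\,\mathbb Ee^{x\Delta_s/\tau^2}\le\psi(x)e^{x^2}.$$
Hence $m_1\le(1-4\tau^2)^{-1/2}\pi\le1.001\pi$ everywhere, and $m_1\ge0.999\pi$ on $J$ for large $d$. In particular $\int g_1=\int m_1\in[0.998,1.001]$. So the density $m(t)=\mathbb E\,g(t-W_0)$ satisfies
$$m\le1.01\pi\ \text{ on }\mathbb R,\qquad m\ge0.99\pi\ \text{ on }J.$$

Let $\tilde\pi$ equal $\frac{m(J)}{\pi(J)}\pi$ on $J$ and $m$ elsewhere. This is a probability density within $Ce^{-cd}$ of $\pi$. The function $f_0=\tilde\pi/m-1$ satisfies $\|f_0\|_\infty\le0.03$ and $\int f_0m=0$.

**Step 2: Removing the error.** The density $m$ has second moment at most $6.06$. The same is then true of $g$ and of the mixing law of the means in (a). By Chebyshev's inequality, each of these puts mass at least $1/2$ on $[-4,4]$. Let $g_0$ be $g$ conditioned on $[-4,4]$. Using also $\Pr[|W_0|\le1]\ge1/2$, we get
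$$g_0\le2g\le1/\tau,\qquad m(t)\ge\tfrac14\psi(|t|+5).\tag{5}$$

For bounded measurable $f$ with $\int fm=0$, define
$$\bar f(x)=\int g(t-x)f(t)\,dt,\qquad\mathcal Tf(t)=\frac{\mathbb E[g_0(t-W_0)\bar f(W_0)]}{m(t)}.$$
We have $\mathbb E\bar f(W_0)=\int fm=0$, so $\int(\mathcal Tf)m=0$.

By (a), $\|g'\|_1\le1/\tau$, so $\bar f$ is $(\|f\|_\infty/\tau)$-Lipschitz. As $\bar f(W_0)$ has mean zero, $\mathbb E\bar f(W_0)^2\le\sigma^2\|f\|_\infty^2/\tau^2$. Put $y=(|t|-4)_+$. Cauchy–Schwarz gives
$$\big|\mathbb E[g_0(t-W_0)\bar f(W_0)]\big|\le\frac\sigma{\tau^2}\Pr[|W_0|\ge y]^{1/2}\|f\|_\infty\le\frac{\sqrt2\,\sigma}{\tau^2}e^{-y^2/(4\sigma^2)}\|f\|_\infty.$$
By (5), $m(t)\ge\frac14\psi(y+9)\ge ce^{-y^2/\tau^2}$. Therefore $\|\mathcal Tf\|_\infty\le C\sigma\|f\|_\infty$, with $C$ independent of $\sigma$. Choose $\sigma$ so that $C\sigma\le1/2$.

Then $f=\sum_{j\ge0}\mathcal T^jf_0$ satisfies $f-\mathcal Tf=f_0$ and $\|f\|_\infty\le0.06$. Set
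$$q(t\mid x)=g(t-x)\big(1+f(t)\big)-g_0(t-x)\bar f(x).$$
This integrates to $1+\bar f(x)-\bar f(x)=1$. By (5), it differs from $g(t-x)$ by at most $0.18\,g(t-x)$, which proves (b). Finally,
$$\mathbb E\,q(\cdot\mid W_0)=m\,(1+f-\mathcal Tf)=\tilde\pi,$$
which proves (c). ∎

### A.3 Proof of Corollary 1.6

We use the folklore conversion to pure DP by mixing with a uniform distribution. Divide the cube $[-b,b]^d$, where $b=R+2\sqrt{\kappa d/\alpha}$, into $m$ equal cells of side at most $\alpha/(4d)$. We can take $\log m=O(d\log(d(R+\kappa)/\alpha))$.

Run the sampler of Theorem 1.2 with accuracy $\alpha/4$ and $\delta=\epsilon\alpha/(4m)$. Record the cell containing its output, or a fixed cell if the output is outside the cube. With probability $\alpha/4$, replace this cell by a uniformly random one. Return a uniform point of the cell.

Every cell has probability at least $\alpha/(4m)$, and $\delta\le(e^\epsilon-1)\alpha/(4m)$. So the algorithm is $\epsilon$-DP.

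The original sampler, the Gaussian mass outside the cube (by Markov's inequality), and the replacement step each contribute error at most $\alpha/4$. Let $f$ be the Gaussian density. Since $\Sigma\succeq I$, we have $\|\partial_jf\|_1\le1$. Averaging $f$ over cells, one coordinate at a time, changes it in $L^1$ by at most $\frac\alpha{4d}\sum_j\|\partial_jf\|_1\le\alpha/4$.

The lower bound is (8) below with $\delta=0$. ∎

## Appendix B: Gaussian Distributions: Lower Bounds

In Sections B.1–B.3, $\mathcal A$ is a $\frac12$-accurate $(\epsilon,\delta)$-DP sampler on $n$ records, and $Y=\mathcal A(\mathbf X)$.

**Lemma B.1.** *Let $\mathbf X\sim P^n$. Suppose that, for every $y$, $\mathbb E_{x\sim P}h(y,x)=0$, $\mathbb E_{x\sim P}|h(y,x)|\le a$, and $|h(y,x)|\le b(x)$ for all $x$. Then $\mathbb E\,h(Y,X_i)\le2\epsilon a+2\delta\,\mathbb E\,b(X_i)$.*

*Proof.* Let $Y'$ be the output after $X_i$ is replaced by an independent copy. Condition on both datasets, and apply privacy to the positive and negative parts of $h(\cdot,X_i)$. After averaging, this gives
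$$\mathbb E\,h(Y,X_i)\le\mathbb E\,h(Y',X_i)+(e^\epsilon-1)\,\mathbb E|h(Y',X_i)|+2\delta\,\mathbb E\,b(X_i).$$
Now use that $Y'$ is independent of $X_i$. ∎

### B.1 Known Covariance

Take $\Sigma=I$ and $\mu\sim\mathsf N(0,s^2I)$. Let $v=(Y-\mu)/\sqrt{d+\|Y-\mu\|^2}$, so that $\|v\|\le1$. Integrating by parts in $\mu$, with $\mathbf X$ and $Y$ fixed, gives
$$\mathbb E[-\mathrm{div}_\mu v]=\sum_i\mathbb E\langle v,X_i-\mu\rangle-\frac{\mathbb E\langle v,\mu\rangle}{s^2}\le2n(\epsilon+\delta\sqrt d)+\frac{\sqrt d}{s}.$$
The inequality is Lemma B.1, applied conditionally on $\mu$.

On the other hand, $-\mathrm{div}_\mu v\ge(d-1)/\sqrt{d+\|Y-\mu\|^2}$. Markov's inequality and accuracy give, for every $\mu$,
$$\Pr[\|Y-\mu\|^2\le4d]\ge1/4.\tag{6}$$
So $\mathbb E[-\mathrm{div}_\mu v]\ge(d-1)/(4\sqrt{5d})$. Letting $s\to\infty$, we obtain for $d\ge2$
$$n\ge\frac{c\sqrt d}{\epsilon+\delta\sqrt d}.\tag{7}$$

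### B.2 Unknown Bounded Covariance

Let $\Pi$ be a uniformly random orthogonal projection of rank $r=\lfloor d/2\rfloor$. Draw the records from $\mathsf N(0,I+\Pi)$, whose density is $p_\Pi(x)\propto\exp(-\|x\|^2/2+x^T\Pi x/4)$. The normalizing constant does not depend on $\Pi$. Put $\theta=Y/\|Y\|$ (or $e_1$ if $Y=0$) and
$$f=\theta^T\Pi\theta-r/d.$$

For $a<b$, let $E_{ab}=e_ae_b^T-e_be_a^T$, and let $\partial_{ab}$ be the derivative at $t=0$ along $\Pi\mapsto e^{tE_{ab}}\Pi e^{-tE_{ab}}$. Rotating $\Pi$ has the same effect on $f$ as rotating $\theta$ in the opposite direction. As a function of $\theta$, $f$ is a spherical harmonic of degree two. Hence
$$\sum_{a<b}\partial_{ab}^2f=-2d\,f,\qquad\sum_{a<b}(\partial_{ab}f)^2=4\,\theta^T\Pi\theta\,(1-\theta^T\Pi\theta)\le1.$$

For fixed $x_1,\dots,x_n$ and $\theta$, rotation invariance shows that $\partial_{ab}\big(f\cdot\partial_{ab}f\cdot\prod_ip_\Pi(x_i)\big)$ has mean zero over $\Pi$. Integrate this identity over the data and the output, and sum over $a<b$. We get
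$$2d\,\mathbb Ef^2\le1+\sum_i\mathbb E\,h(Y,X_i),$$
where
$$h(Y,x)=\tfrac14f\cdot x^T(E\Pi-\Pi E)x,\qquad E=\sum_{a<b}(\partial_{ab}f)E_{ab}.$$

Fix $\Pi$ and $Y$. Since $\|E\|_F^2\le2$, the symmetric matrix $S=E\Pi-\Pi E$ has $\|S\|_F^2\le8$. Also $\mathrm{tr}(S(I+\Pi))=0$. So for $x\sim p_\Pi$, the form $x^TSx$ has mean zero and variance at most $64$. Lemma B.1 applies with $a=2$ and $b(x)=\|x\|^2$, and it gives
$$2d\,\mathbb Ef^2\le1+4n(\epsilon+\delta d).$$

For an exact draw from $\mathsf N(0,I+\Pi)$, $f\to1/6$ in probability as $d\to\infty$. By accuracy, $\Pr[f\ge0.1]\ge1/4$ once $d$ is at least an absolute constant $d_0\geq2$. Then $\mathbb Ef^2\ge1/400$. Enlarging $d_0$ if necessary, for $d\ge d_0$ we obtain
$$n\ge\frac{cd}{\epsilon+\delta d}.\tag{8}$$

### B.3 Putting Things Together

*Proof of Theorem 1.3.* All three classes contain $\mathsf N(\mu,I)$ for every $\mu$, after a change of coordinates in the first. Fix a dataset $\mathbf X_0$, and let $S_\mu$ be the ball of radius $2\sqrt d$ around $\mu$. By (6) and group privacy,
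$$\frac14\le e^{n\epsilon}\Pr[\mathcal A(\mathbf X_0)\in S_\mu]+\delta\,\frac{e^{n\epsilon}-1}{e^\epsilon-1}.$$
Letting $\|\mu\|\to\infty$ gives $n\ge\frac1\epsilon\log(1+\frac\epsilon{4\delta})\ge\frac L{4\epsilon}$.

For $d\ge d_0$, (7) and (8) give $n=\Omega(\min\{D/\epsilon,1/\delta\})$. For $d<d_0$, the same bound follows from $L/\epsilon\ge1/(\epsilon+\delta)$. Adding the two lower bounds proves the theorem. ∎

### B.4 Dependence on the Accuracy

In the interior point problem, the input is $j_1,\dots,j_n\in\{1,\dots,J\}$ and the output must lie in $[\min_ij_i,\max_ij_i]$. By [BNSV15, Theorem 3.2], a $(0.1,1/(50n^2))$-DP algorithm that succeeds with probability $3/4$ on every input needs $n=\Omega(\log^*J)$.

*Proof of Theorem 1.5.* We may assume $\delta\le1/(50n^2)$, since otherwise $n=\Omega(\delta^{-1/2})$. Let $b=1000n$. Let $J$ be the largest integer with $6nb^{2J}\le\log(1/\alpha)$. We show that if $J\geq1$, the sampler solves the interior point problem.

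Draw $\mu\sim\mathsf N(0,b^{2J})$ and independent standard normal $G_1,\dots,G_n$. Run the sampler on $X_i=\mu+b^{j_i}G_i$ to get $Y$. Output the element of $\{1,\dots,J\}$ nearest to $\log_b|Y-\mu|$. Given $\mu$ and the $G_i$, each $j_i$ affects one record, so this algorithm is $(\epsilon,\delta)$-DP.

Fix an input, and put $s=b^{\min_ij_i}$ and $S=b^{\max_ij_i}$. Given $\mathbf X$, the variable $\mu$ is normal with variance at least $s^2/(n+1)$ and is independent of $Y$. Hence
$$\Pr[|Y-\mu|\le s/\sqrt b]\le\sqrt{(n+1)/b}\le0.05.$$

With probability at least $0.9$ we have $\sum_i(X_i-\mu)^2\le10nS^2$. On this set, the density of $\mathbf X$ given $\mu$ is at most $e^{5nS^2}$ times that of $\mathsf N(\mu,1)^n$. Accuracy then gives
$$\Pr[|Y-\mu|\ge S\sqrt b]\le0.1+e^{5nS^2}\big(2e^{-bS^2/2}+\alpha\big)\le0.11.$$

So the output is an interior point with probability above $3/4$, and $\log^*J=O(n)$. Whether or not $J\ge1$, maximality gives $\log(1/\alpha)<6nb^{2J+2}$. Thus $\log^*(1/\alpha)\le\log^*\max\{J,n\}+O(1)=O(n)$. ∎

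## Appendix C: Product Distributions on $\{0,1\}^d$

Let $n=\lceil2d/(\alpha\epsilon)\rceil$.

> **Algorithm 3: PseudocountSampler.**
>
> 1. Draw $s\in\{0,1,2,\dots\}$ with probability $\rho_s\propto e^{-\epsilon s/2}$.
> 2. Independently for each $j\in[d]$, set $Y[j]=1$ with probability $\big(s+\sum_iX_i[j]\big)/(n+2s)$, and $Y[j]=0$ otherwise. Return $Y$.

*Proof of Theorem 1.7.*

**Privacy Analysis.** Fix $y\in\{0,1\}^d$, and let $N_j$ be the number of records of $\mathbf X$ with $X_i[j]=y[j]$. For a neighbor $\mathbf X'$, the corresponding count is at most $N_j+1$. Therefore
$$\Pr[\mathcal A(\mathbf X')=y]\le\sum_{s\ge0}\rho_s\prod_j\frac{N_j+s+1}{n+2s}\le e^{\epsilon/2}\Big(1+\frac2n\Big)^d\sum_{s\ge0}\rho_{s+1}\prod_j\frac{N_j+s+1}{n+2(s+1)}.$$
The last sum is at most $\Pr[\mathcal A(\mathbf X)=y]$. Since $2d/n\le\alpha\epsilon\le\epsilon/2$, the factor in front of it is at most $e^\epsilon$.

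**Accuracy Analysis.** Let the coordinate means be $p_1,\dots,p_d$. The columns of the data are independent. So, given only $s$, the output has a product law with means $(np_j+s)/(n+2s)$. Each of these is within $s/n$ of $p_j$. The total variation error is therefore at most
$$\frac{d\,\mathbb Es}{n}=\frac d{n(e^{\epsilon/2}-1)}\le\frac{2d}{n\epsilon}\le\alpha.\qquad∎$$
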